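\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Critical SQG on surfaces of bounded integral curvature]{Global well-posedness of the critical surface quasigeostrophic equation on surfaces of bounded integral curvature: the threshold angle $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical surface quasigeostrophic equation on closed surfaces whose curvature is only a finite signed measure. The velocity is then unbounded in general, even for regular data. We prove global existence, uniqueness and stability for data in $H^s$, $s>3/2$, provided the total angle at every point is less than $4\pi$. This condition is sharp. On every surface with a larger angle, and on some with largest angle $4\pi$, there is a solution with Lipschitz datum which becomes discontinuous in finite time.
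\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper determines how much curvature a closed surface can concentrate at a point before solutions of the critical surface quasigeostrophic equation may lose continuity. The proof is carried out in conformal coordinates. There the stream function is harmonic up to an error of critical size, and we follow the oscillation of the solution along the flow of the harmonic part.

\subsection{Global well-posedness on surfaces of bounded integral curvature}

Let $(\Sigma,g_0)$ be a smooth, closed, connected and oriented surface. Let $g=e^{2h}g_0$, where $h\in L^1$ and $\Delta_0h$ is a finite signed measure. The curvature of $g$ is the measure $\omega=K_0\,d\mathrm{vol}_{g_0}-\Delta_0h$, and the total angle at a point $P$ is
\[\Theta(P)=2\pi-\omega(\{P\}).\]
We always assume $\Theta>0$. These are Alexandrov's surfaces of bounded integral curvature without cusps (cf. \cite{Re,Tr}). They include all smooth, convex and polyhedral closed oriented surfaces.

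The distance $d$, the $L^p$ spaces and the H\"older spaces refer to $g$. The Dirichlet integral is conformally invariant and defines the laplacian $\Delta$ on $L^2$. We write $\Lambda=(-\Delta)^{1/2}$, $H_\tau=e^{\tau\Delta}$ and $H^s=D(\Lambda^s)$, and we let $\Lambda^{-1}$ vanish on constants. The equation is
\begin{equation}\label{sqg}
\theta_t+u\cdot\nabla\theta+\Lambda\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad\theta(0)=\theta_0.
\end{equation}
By a \emph{weak solution} we mean a bounded function on $\Sigma\times[0,\infty)$, weakly continuous in $L^2$, which satisfies \eqref{sqg} against test functions in $H^1$ and obeys
\[\|\theta(t)\|_2^2+2\int_0^t\|\Lambda^{1/2}\theta\|_2^2\le\|\theta_0\|_2^2.\]

In the flat case global regularity is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}. Other proofs appear in \cite{KN,CVi,Ca}, and smooth bounded domains are treated in \cite{CIN}. The closest earlier work is that of Alonso-Or\'an, C\'ordoba and Mart\'inez. They proved global well-posedness and instantaneous smoothing on the round sphere for data in $H^s$, $s>3/2$, using its rotations \cite{AOCM}. On smooth compact manifolds they proved H\"older continuity when the drift is bounded \cite{AOCM2}. Our main result needs no symmetry, no smoothness of the metric and no pointwise bound on the curvature from either side.

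\begin{theorem}\label{global}
Suppose that $\Theta(P)<4\pi$ for every $P\in\Sigma$. Let $\theta_0\in C^a$ with $a>1/2$, which holds in particular if $\theta_0\in H^s$ with $s>3/2$. Then \eqref{sqg} has exactly one weak solution $\theta$. It is H\"older continuous in space, uniformly for $t\ge0$, and every weak solution $\tilde\theta$ satisfies
\[\|\tilde\theta(t)-\theta(t)\|_2\le e^{Ct}\|\tilde\theta(0)-\theta_0\|_2,\qquad C=C(g,a,\|\theta_0\|_{C^a}).\]
If $g$ is smooth, then $\theta$ is smooth for $t>0$.
\end{theorem}

Together with the usual local theory in $H^s$, this contains the main theorem of \cite{AOCM}. The condition on the angles cannot be relaxed.

\begin{theorem}\label{blowup}
Suppose that $\Theta(P)>4\pi$ for some $P$. Then there are a Lipschitz datum, a weak solution $\theta$ with that datum, and a time $t_*>0$ such that $\theta(\cdot,t_*)$ has an essential discontinuity at $P$. The same happens on some surfaces whose largest angle is exactly $4\pi$.
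\end{theorem}

This applies, for instance, to the regular octagon with opposite sides glued, which has an angle $6\pi$. We do not settle the case of an exactly flat cone of angle $4\pi$, and we do not claim that $H^s$ regularity persists when $g$ is singular.

The threshold has a simple explanation. Near a vertex the stream function behaves like $\mathrm{Re}(c_1z+c_2z^2)$, where $|z|=d^{2\pi/\Theta}$. As soon as $\Theta>2\pi$, the first term produces an unbounded velocity, which dominates the dissipation at small scales. Such vertices may be dense. The streamlines of this term are parallel, however, and we show that it does no harm. The second term is a saddle, and it dominates the dissipation precisely when $\Theta>4\pi$.

Theorem \ref{global} follows from the next estimate (cf. Appendix \ref{s:appendix}).

\begin{proposition}\label{control}
Under the hypotheses of Theorem \ref{global} there are $\alpha>0$ and a weak solution such that
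\[\sup_{t\ge0}\Big(\|\theta(t)\|_{C^\alpha}+\sup_{0<R\le1}R^{-\frac12-\alpha}\|\theta(t)-H_{R^2}\theta(t)\|_4\Big)\le C(g,a,\|\theta_0\|_{C^a}).\]
\end{proposition}

Several ideas are borrowed. Discs that move with the averaged drift come from \cite{CV}, and the cancellation of mass in the dual equation from \cite{KN}. Improving the exponent by comparison with a flat model is in the spirit of \cite{Si}. The corrector in Lemma \ref{step} is a multiplier of Morawetz--Kato type. Silvestre, Vicol and Zlato\v s \cite{SVZ} showed that a \emph{prescribed} supercritical saddle destroys continuity; in Theorem \ref{blowup} the solution has to generate the saddle itself.

\subsection{The conformal representation}

Fix $p_0>2$ with $(p_0-2)(\Theta/2\pi-1)<2$ everywhere. If all angles are less than $4\pi$ we take $p_0>4$. Around a point $P$ choose a conformal coordinate $z$ onto the euclidean disc $D(0,100)$. With a slight change of notation,
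\[g=e^{2h}|dz|^2,\qquad h(z)=\int\log|z-w|\,d\nu(w)+\text{a harmonic function}.\]
Here $\nu=-\omega/2\pi=\beta\delta_0+\nu'$ and $\Theta(P)=2\pi(1+\beta)$. By shrinking the chart we make the total variation of $\nu'$ less than a fixed small number $\eta$. It is small in terms of $p_0$ and of those among $1+\beta$, $|\beta|$, $|1-\beta|$ which do not vanish. Note that $|\nu'|(D(0,r))\to0$ as $r\to0$. Constants may depend on the chart and on the norm of the datum.

We write $\partial$ for euclidean derivatives, so that $|\nabla f|=e^{-h}|\partial f|$, and $\|\cdot\|_{p,D}$ for the $L^p$ norm with respect to the normalized $g$-area of $D$. For $D=D(x,r)$ with $|x|,r\le1$, let $\log\lambda(x,r)$ be the mean of $h$ on the boundary circle, and put $R=R(x,r)=r\lambda(x,r)$. Then
\begin{equation}\label{growth}
r\partial_r\log\lambda(x,r)=\nu(D(x,r)),
\end{equation}
and $\lambda$ is comparable on neighbouring discs of comparable radii. Jensen's inequality, applied to the positive and negative parts of $\nu$, gives
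\begin{equation}\label{weight}
\mathrm{vol}_g(D)\simeq R^2,\qquad\|\lambda e^{-h}\|_{p_0,D}\le C.
\end{equation}
It also bounds $\|(\lambda e^{-h})^{\pm1}\|_{p,D}$ for any prescribed $p$ when $|\nu|(D(x,2r))$ is small.

We work with the smooth metrics $g_n$ obtained by applying $e^{\Delta_0/n}$ to the global function $h$. On $(\Sigma,g_n)$ we solve \eqref{sqg} with
\[u=\nabla^\perp\psi,\qquad\psi=H_{1/n}\Lambda^{-1}\theta,\]
and with smooth data converging uniformly to $\theta_0$. The velocity is controlled in every $C^k$ by $\|\theta\|_2$, so these solutions are smooth and global. They obey the maximum principle and the energy identity.

\textsc{Convention.} Sections \ref{s:local}--\ref{s:blowup} concern these approximations, and the index $n$ is omitted. Estimates are claimed for radii above an arbitrary $r_{\min}>0$ and for $n$ large depending on $r_{\min}$. The constants depend on neither. In $g_n$ the atom becomes $\beta$ times a probability measure whose support shrinks to $0$, and the remainder, still called $\nu'$, obeys asymptotically the same bounds. The atom is used only through its mass, its potential at distances above $r_{\min}$ and, if $\beta>0$, the factor $|z|^{2\beta}$. The last two are approximated uniformly.

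We use the following known results. Their constants depend only on those in the hypotheses, so they are uniform in $n$.

(i) A complete plane with $\omega^+<2\pi$ and $\omega^-<\infty$ is bi-Lipschitz to $\mathbb R^2$, with a constant depending only on these two masses \cite{BL}. The bi-Lipschitz map is quasiconformal in $z$, hence quasisymmetric. It follows that $B(x,R/C)\subset D(x,r)\subset B(x,CR)$, and that volume doubling and the Poincar\'e and Morrey inequalities hold.

(ii) Doubling and the Poincar\'e inequality imply two-sided gaussian bounds for the heat kernel and gaussian upper bounds for its time derivatives \cite{SC}. Since
\begin{equation}\label{sub}
\Lambda f=\frac1{2\sqrt\pi}\int_0^\infty(f-H_\tau f)\tau^{-3/2}d\tau,
\end{equation}
$\Lambda$ is a symmetric jump operator with kernel $J(x,y)\simeq d(x,y)^{-3}$.

(iii) Under the same hypotheses $\|\Lambda f\|_p\le C\|\nabla f\|_p$ for $2\le p<\infty$, by \cite{CD} and duality. If moreover $\|\nabla H_\tau\|_{p_0\to p_0}\le C\tau^{-1/2}$, then $\|\nabla f\|_p\le C\|\Lambda f\|_p$ for $2\le p<p_0$ \cite{ACDH}. (For a closed surface, apply these results to $\Sigma\times\mathbb R$.)

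\section{\textbf{Local estimates}}\label{s:local}

We first collect some consequences of \eqref{weight}, and then describe the velocity at a given scale. Put $\alpha_0=1-2/p_0$.

\begin{lemma}\label{elliptic}
\begin{enumerate}
\item[(a)] If $|F|\le1$, there is $f$ with $\Delta f=F$ in $D=D(x,r)$ and $\|\nabla f\|_{p_0,D}\le CR$.
\item[(b)] For $2\le p<p_0$ we have $\|\nabla f\|_p\simeq\|\Lambda f\|_p$ and $\|\nabla H_\tau f\|_p\le C\tau^{-1/2}\|f\|_p$. The heat kernel and its laplacian obey gaussian H\"older bounds with exponent $\alpha_0$ at scale $\sqrt\tau$.
\item[(c)] Let $p_0>4$, $\zeta\in C_c^\infty(\mathbb R^2)$ and $\zeta_r=\zeta((\cdot-x)/r)$. Then $|\Lambda\zeta_r|\le C_\zeta/R$. If, along a sequence of discs, $r\to0$ and $|\nu|(D(x,kr))\to0$ for each $k$, then $R\,\Lambda\zeta_r(x+rw)\to\Lambda_{\mathbb R^2}\zeta(w)$, locally uniformly in $w$ and uniformly on bounded sets of functions $\zeta$.
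\end{enumerate}
\end{lemma}

\textsc{Proof of Lemma \ref{elliptic}:} for (a), take the logarithmic potential of $Fe^{2h}1_D$. With $r_j=2^{-j}r$,
\[|\nabla f(y)|\le C\sum_{j\ge0}R(y,r_j)\,\lambda(y,r_j)e^{-h(y)}.\]
Here $R(y,r_j)\le C2^{-cj}R$ by \eqref{growth}. Covering $D$ by discs of radius $r_j$, we see from \eqref{weight} that $\|\lambda(\cdot,r_j)e^{-h}\|_{p_0,D}\le C$.

For (b), suppose that $|f|+R^2|\Delta f|\le1$ on $D(x,2r)$. After subtracting the solution given by (a), we are left with a harmonic function of bounded oscillation, whose euclidean gradient on $D$ is $O(1/r)$. Hence $\|\nabla f\|_{p_0,D}\le C/R$. Apply this to $H_\tau f$ on balls of radius $\sqrt\tau$, bound $|H_\tau f|+\tau|\Delta H_\tau f|$ by the maximal function of $f$, and sum. This verifies the hypothesis in (iii). The H\"older bounds follow from Morrey's inequality.

For (c), \eqref{weight} gives $\|\Delta\zeta_r\|_{p_0/2}\le CR^{4/p_0-2}$. Therefore
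\[|\zeta_r-H_\tau\zeta_r|\le C\min\{1,(\tau/R^2)^{\alpha_0}\}.\]
As $\alpha_0>1/2$, the first claim follows from \eqref{sub}. In the second, $e^{2h}/\lambda^2\to1$ in $L^1_{\rm loc}$ after rescaling. The functions $H_{R^2\tau}\zeta_r$ are bounded and equicontinuous, and every limit solves the flat heat equation with datum $\zeta$. We conclude by dominated convergence in \eqref{sub}. \qed

\medskip

In coordinates the reversed drift is $b=-u=e^{-2h}V$, where $V=-\partial^\perp\psi$. Let $\bar V(x,r,t)$ be the euclidean average of $V(\cdot,t)$ against a fixed smooth radial bump, rescaled to be supported in $r/2<|y-x|<r$. The speed of the fluid at this scale is
\[L(x,r,t)=|\bar V(x,r,t)|/\lambda(x,r).\]
The argument will be run twice. In the \emph{rough case} we only use that $\theta$ is bounded, and we set $\cA=1$. In the \emph{fine case} we already know that $|\theta(y,t)-\theta(y',t)|\le C(R+d(y,y'))^\alpha$ for some small $\alpha>0$, and we set $\cA=R^\alpha$.

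\begin{lemma}\label{harmonic}
There is a vector field $W_r$, the rotated gradient of a harmonic function on $D(x,8r)$, such that for $2\le p<p_0$
\begin{gather}
\|e^{-h}(V-W_r)\|_{p,D(x,8r)}\le C\cA,\label{W1}\\
|\partial^m(W_r-W_{2r})|\le C_m\cA\lambda r^{-m}\quad\text{on }D(x,4r).\label{W2}
\end{gather}
If the normalized $L^4$ norm of $\lambda e^{-h}$ on the support of the bump is bounded, then
\begin{equation}\label{W3}
|\partial_t\bar V|+r|\partial_t\partial_x\bar V|\le\frac Cr\Big(1+\sup_{r\le r'\le1}\Big(\frac{R(x,r)}{R(x,r')}\Big)^{\alpha_0/2}\|u\|_{2,D(x,r')}\Big).
\end{equation}
\end{lemma}

\textsc{Proof of Lemma \ref{harmonic}:} split $H_{1/n}\theta-H_{1/n}\theta(x)$ into its parts inside and outside a large multiple of $D(x,8r)$. The inner part contributes $O(\cA)$ to \eqref{W1}, by Lemma \ref{elliptic}(b). The stream function of the outer part has laplacian $O(\cA/R)$ on $D(x,8r)$, because $J\le Cd^{-3}$. We make it harmonic with Lemma \ref{elliptic}(a). This proves \eqref{W1}. For $p=2$ it says that $V-W_r$ has euclidean root mean square $O(\cA\lambda)$, so \eqref{W2} follows from interior estimates for harmonic functions.

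Up to a constant, $\partial_t\psi=-H_{1/n}\theta-H_{1/n}\Lambda^{-1}\mathrm{div}(u\theta)$. Split $u\theta=\sum F_j$, with $F_0$ supported in $B(x,CR)$ and $F_j$ at distance $R_j\simeq2^jR$ from $x$. For $F_0$ we use that $\Lambda^{-1}\mathrm{div}$ is bounded on $L^2$. Next let $k$ be the kernel of $H_{1/n}\Lambda^{-1}$ and let $y,y'\in D$. On the $j$th annulus $k(y,\cdot)-k(y',\cdot)$ is $O(2^{-j\alpha_0}R_j^{-1})$ and its laplacian is $O(2^{-j\alpha_0}R_j^{-3})$. By Caccioppoli's inequality, $F_j$ contributes at most $C2^{-j\alpha_0}R_j^{-1}\|F_j\|_2$ to the oscillation of $\partial_t\psi$ on $D$. Thus $\|\partial_t\psi-c\|_{2,D}$ is bounded by a multiple of the bracket in \eqref{W3}, for some constant $c$. Now move the derivatives onto the bump and use the Cauchy--Schwarz inequality. \qed

\begin{lemma}\label{velocity}
Suppose that all angles are less than $4\pi$. Then
\begin{gather}
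\|e^{-h}(V-\bar V(x,r))\|_{4,D(x,r)}\le C\cA,\label{V1}\\
|\partial_t\bar V(x,r)|\le C(1+L(x,r))/r.\label{V2}
\end{gather}
In particular $\bar V$ changes by $O(\cA\lambda)$ between neighbouring discs of comparable radii, and $1+L$ changes by a bounded factor in a time $O(R)$. Moreover $L(0,r)\le C$ if $\beta<0$. If $\beta>0$, then $|\bar V(0,r)|\le C$ and
\begin{equation}\label{V3}
|\bar V(0,r')-\bar V(0,r)|\le C\lambda(0,r')\qquad\text{for }r'\ge r.
\end{equation}
\end{lemma}

\textsc{Proof of Lemma \ref{velocity}:} since $\beta+\eta<1$ and $\eta<1$, the ratio $\lambda(x,r)/r$ decreases geometrically as $r$ doubles. Summing \eqref{W2} over larger scales gives $|\partial W_r|\le C\cA\lambda/r$. With \eqref{weight} and \eqref{W1} this proves \eqref{V1}, and hence the comparison of neighbouring discs. The claims at the origin follow by summing geometric series, because $\lambda(0,r)$ grows with an exponent within $\eta$ of $\beta$.

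Finally, $1+L(x,r')\le C(r'/r)^{2\eta}(1+L(x,r))$ for $r'\ge r$. This follows by summation as long as the discs involved have $\nu\ge-\eta$. Otherwise $\beta<0$ and $r'\ge|x|/2$, so that $L(x,r')\le C$. Thus \eqref{W3} gives \eqref{V2}. \qed

\section{\textbf{Oscillation bounds}}\label{s:osc}

Fix a time $t$. Let $Y_s$, $0\le s\le t$, be the Markov process with generator $b(\cdot,t-s)\cdot\partial-\Lambda$. Then $\theta(Y_s,t-s)$ is a martingale. As $b$ is divergence free, Nash's argument bounds the density of a process started at time $s_0$ by $C(s-s_0)^{-2}$, for $s-s_0\le1$ and whatever the size of $b$. Therefore
\begin{equation}\label{nash}
\E|f(Y_s)|\le C(s-s_0)^{-2/p}\|f\|_p.
\end{equation}
This is integrable in $s$ if $p>2$. By approximation and (iii), Dynkin's formula then holds for test functions in $W^{1,p}$, $p>2$.

Suppose that two processes, started at time $0$, each lie with probability at least $1-\kappa$ in a common ball of radius $R_s$, for every $s\le S$. Then the difference $\varphi$ of their densities satisfies
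\begin{equation}\label{couple}
\|\varphi(S)\|_1\le2\kappa+2\exp\Big(-c\int_0^S\frac{ds}{R_s}\Big).
\end{equation}
Indeed, $\varphi_+$ and $\varphi_-$ both have mass at least $\|\varphi\|_1/2-\kappa$ in the ball. One of the sets $\{\varphi\le0\}$, $\{\varphi\ge0\}$, say the first, fills half of it. Hence
\[\frac d{ds}\|\varphi\|_1\le-\iint_{\varphi(x)>0\ge\varphi(y)}J(x,y)\varphi(x)\le-\frac c{R_s}(\|\varphi\|_1-2\kappa).\]

In the rest of this section and in the next, all angles are less than $4\pi$. We may assume $a\le3/4$.

\begin{lemma}\label{tube}
Let $0<\sigma\le3/4$ and $K\ge\max(M,1)$. Let $X(s)$, $0\le s\le S$, be a curve, let $\int_0^Sds/R(s)\le M$, and let $\mathcal C_s$ be discs comparable to $B(X(s),KR(s))$. Suppose that the process leaves this tube by time $S$ with probability at most $\mathsf p\le1/2$, whether it starts from $y$ or $y'$ at time $0$ or from $X(s_0)$ at any time $s_0$. Put $c(s)=\theta(X(s),t-s)$ and
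\[\cO=\sup_{s\le S,\ x\in\Sigma}\frac{|\theta(x,t-s)-c(s)|}{(1+d(x,X(s))/R(s))^\sigma},\qquad f=(\theta(\cdot,t-S)-c(S))1_{\mathcal C_S}.\]
Then
\[|\theta(y,t)-\theta(y',t)|\le|\E_yf(Y_S)-\E_{y'}f(Y_S)|+CK^\sigma(\mathsf p+M/K)\cO.\]
\end{lemma}

\textsc{Proof of Lemma \ref{tube}:} evaluate the denominator in $\cO$ at the exit point. Its expectation on the event of exit is at most $CK^\sigma(\mathsf p+M/K)$. Indeed, it is $O(K^\sigma)$ unless the process jumps farther than $CKR$, and such jumps contribute at most $C\int K^{\sigma-1}ds/R$. Optional stopping from $X(s_0)$ now gives
\[\sup|c-c(S)|\le CK^\sigma\cO+\tfrac12\sup|c-c(S)|.\]
So $|c-c(S)|$ and $|f|$ are $O(K^\sigma\cO)$. Optional stopping from $y$ and $y'$ gives the claim. \qed

\medskip

A \emph{state} is a triple $Q=(x,r,t)$, and $\osc Q$ is the oscillation of $\theta(\cdot,t)$ on $D(x,r)$. For $r=1$ we set instead $\osc Q=1+2\|\theta_0\|_{C^a}$. Given a curve $X$ starting at $x$, a \emph{good successor} of $Q$ is a state $Q'=(X(s),r',t-s)$ with
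\[2r\le r'\le1,\qquad\osc Q'\ge\Big(\frac{R(X(s),r')}{R(X(s),r)}\Big)^\sigma\osc Q.\]
We always use Lemma \ref{tube} with $R(s)=R(X(s),r)$. By the definition of $\cO$, there is $c_0>0$ such that a good successor exists whenever $\osc Q\le c_0\cO$.

\subsection{Moving discs}

Let $0<\epsilon\le\delta$ be small and let $U=D(x_0,r_U)$ with $r_U\le\epsilon$. We allow a rotation of the coordinates and consider two situations.
\begin{itemize}
\item[(I)] $|\nu|(D(x_0,r_U/\epsilon))\le\epsilon$. We put $\beta_*=0$.
\item[(II)] $x_0=0$, $\beta>0$ and $|\nu'|(D(0,r_U/\epsilon))\le\epsilon$. We put $\beta_*=\beta$.
\end{itemize}
Let $\mu$ be this small measure, restricted to the disc just mentioned, plus $\epsilon\delta_{x_0}$. Define a function of one variable by
\[G_r(y_1)=\int\min\Big\{\frac r{|y_1-w_1|},\Big(\frac r{|y_1-w_1|}\Big)^\eta\Big\}d\mu(w).\]
Then $G_r/r$ is nonincreasing in $r$, and for intervals $I$ and exponents $p\le1/(4\eta)$
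\begin{equation}\label{G}
\int_IG_r\le C\epsilon r\log(2+|I|/r),\qquad\|G_r\|_{p,D(x,kr)}\le C_k\epsilon.
\end{equation}

A \emph{step} from $Q=(x,r,t)$ is the solution of
\[\dot X=\bar V/\lambda^2,\qquad\dot\ell=1/\lambda,\qquad X(0)=x,\quad\ell(0)=r,\]
where from now on $\bar V=\bar V(X,\ell,t-s)$ and $\lambda=\lambda(X,r)$. It ends at the first time $S$ at which one of the following occurs:
\begin{itemize}
\item $\ell=Mr$, and then the step is \emph{complete};
\item the integral of $G_r$ over the range of $X_1$ reaches $\delta r$, and then it is \emph{obstructed};
\item $s=t$, or we decide to cut it short.
\end{itemize}
The step is \emph{admissible} if, all along it, $D(X,r/\delta)\subset U$ and
\begin{align*}
&|\bar V|\le2\bar V_1+\epsilon^{-1/2}\lambda&&\text{in (I)},\\
&r,|X_2|\le\epsilon X_1,\quad|\bar V-ve_1|\le\epsilon v/2\ \text{ for a constant }v>0&&\text{in (II)}.
\end{align*}
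No upper bound on the speed is assumed.

\begin{lemma}\label{step}
There are $\sigma\in(0,a]$ and $M,K,\delta>0$ with the following property. For every $\epsilon\le\delta$ and every admissible step, either $Q$ has a good successor, or the step is not complete and
\[\osc(X(S),Kr,t-S)\ge\tfrac12\osc Q.\]
In the fine case one can take $\sigma=a$.
\end{lemma}

\textsc{Proof of Lemma \ref{step}:} we write $G=G_r$ and $D_k=D(X(s),kr)$. By $o(1)$ we denote quantities that tend to zero with $\delta$ when $k$, $M$ and $K$ are fixed.

\emph{The metric along the step.} For $y\in D_k$,
\[\big|\log|y-w|-\log\max(|X-w|,r)\big|\le\log(1+2k^2r/|y_1-w_1|).\]
Integrating in $w$ and using Jensen's inequality we obtain
\begin{equation}\label{model}
e^{2h(y)}=m(y)\big(1+O_k(G(y_1))\big),\qquad m(y)=\lambda^2\Big(1+2\beta_*\frac{y_1-X_1}{X_1}\Big),
\end{equation}
with $m=\lambda^2$ in (I). The extra atom of $\mu$ accounts for two further errors. The part of $h$ generated far away has gradient $O(\epsilon/r_U)$ on $U$, and in (II) the linearization of $\beta\log|y|$ has remainder $O_k(\epsilon r/X_1)$.

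Let $\tilde G=\min(G,\epsilon)$. In both situations $|\dot X|\le2\dot X_1+\epsilon^{-1/2}\dot\ell$, so
\begin{equation}\label{path}
\int_0^S\tilde G(X_1)|\dot X|\,ds\le2\delta r+\epsilon^{1/2}Mr=o(1)r.
\end{equation}
The gradient of $\log(\lambda(x,r)|x|^{-\beta_*})$ is $O(\tilde G/r)$. Hence $\lambda|X|^{-\beta_*}$ is constant along the step up to a factor $1+o(1)$. In (II) it follows that $\lambda$ is comparable to a multiple of $(s+\text{const})^{\beta/(1+2\beta)}$, and this exponent is less than $1/3$. So in both situations $\ell(s)-\ell(s_0)\le C(s-s_0)/\lambda(s)$. For a process started at time $s_0$, \eqref{nash} becomes
\begin{equation}\label{occupation}
\E\,|f1_{D_k}|(Y_s)\le C\Big(\frac{kr}{\ell(s)-\ell(s_0)}\Big)^{2/p}\|f\|_{p,D_k}.
\end{equation}

\emph{The drift.} Start the process at time $s_0$ in $D(X(s_0),r)$, and let $\tau_k$ be its exit time from $D_k$. Fix $s$ with $2\ell(s)\le kr$. Time integrals below run from $s_0$ to $\min(s,\tau_k)$. We claim that, with $\gamma=2\beta_*\dot X_1/X_1\ge0$,
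\begin{equation}\label{drift}
\begin{gathered}
b(y)-\dot X=-\gamma\,(y_1-X_1)e_1+\mathcal E,\\
\E\int|\mathcal E(Y)|\le kr\Big(C\cA\Big(\frac{\ell(s)}{kr}\Big)^{1/4}+o(1)\Big).
\end{gathered}
\end{equation}
To see this, write
\[b-\dot X=\dot X\Big(\frac{\lambda^2}m-1\Big)+\frac{V-\bar V}m+b\Big(1-\frac{e^{2h}}m\Big).\]
The first term is $-\gamma(y_1-X_1)e_1+O_k(\tilde G(X_1)|\dot X|)$, and \eqref{path} applies. By Lemma \ref{velocity}, the second has norm $\|\cdot\|_{3,D_k}$ at most $C\cA\lambda^{-1}\log(kr/\ell)$. Since $ds=\lambda\,d\ell$, \eqref{occupation} turns this into the main term of \eqref{drift}.

The third term is $O_k(G|b|)$, and $|b|$ may be arbitrarily large. By admissibility,
\[G|b|\le2Gb_1+Ge^{-2h}\big(3|V-\bar V|+\epsilon^{-1/2}\lambda\big).\]
By \eqref{G}, \eqref{V1} and H\"older's inequality, the last summand has norm $o(1)/\lambda$ in $\|\cdot\|_{3,D_k}$. So it contributes $o(1)r$. For $Gb_1$ we use a corrector. Let $I$ be the $kr$-neighbourhood of the range of $X_1$, and put
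\[\Gamma(y_1)=\int_{-\infty}^{y_1}G1_I,\qquad\text{so that}\quad0\le\Gamma\le(\delta+C_k\epsilon)r.\]
Let $\chi$ be a cut off equal to $1$ on $D_{2k}$ and supported in $D_{3k}$. On $D_k$ we have $(\partial_s+b\cdot\partial)(\chi\Gamma)=Gb_1$. Moreover
\[\|\Lambda(\chi\Gamma)\|_3\le C\|\nabla(\chi\Gamma)\|_3=o(1)R^{2/3}/\lambda.\]
Dynkin's formula and \eqref{nash} give $\E\int Gb_1\le o(1)r$. This proves \eqref{drift}.

Now apply Dynkin's formula to a nondecreasing function of $|y-X|/kr$ which vanishes on $D_{k/2}$ and equals $1$ outside $D_k$. The term with $\gamma$ has the favourable sign. By Lemma \ref{elliptic}(c),
\begin{equation}\label{exit}
\mathbb P(\tau_k\le s)\le C\frac{\ell(s)}{kr}+C\cA\Big(\frac{\ell(s)}{kr}\Big)^{1/4}+o(1).
\end{equation}
We use Lemma \ref{tube} with $\mathcal C_s=D_K$ and $y,y'\in D(x,r)$. Its first term is always at most $\osc(X(S),Kr,t-S)$. It is therefore enough to make its second term less than $c_0\cO/2$, and to do the same with the first term when the step is complete.

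\emph{The rough case.} By \eqref{exit}, we may use \eqref{couple} with $R_s=C_\kappa\lambda\ell$. For a complete step the first term is then at most $CK^\sigma(\kappa+M^{-c_\kappa})\cO$. The second is at most $CK^\sigma((M/K)^{1/4}+o(1))\cO$. Choose $\kappa$, then $M$, then $K$, then $\sigma$ with $K^\sigma\le2$, and finally $\delta$.

\emph{The fine case.} Here $\sigma=a$ and $\cA=o(1)$. The second term is at most $(CMK^{\sigma-1}+o(1))\cO$.

Let the step be complete. By the energy identity and the bound on the densities, at some time in $[S/2,S]$ the densities from $y$ and $y'$ both satisfy $\|\Lambda^{1/2}\varphi\|_2^2\le CS^{-3}$. We apply Lemma \ref{tube} up to that time, and rename it $S$. We still have $\ell(S)-r\ge cMr$ and $S\ge cR(S)$. Replacing $f$ by $\tilde f=H_{\kappa^2R(S)^2}f$ therefore costs at most $C_K\kappa^{1/2}\cO$. In the variable $w=(y-X)/r$ the functions $\tilde f/\cO$ are equicontinuous for fixed $\kappa$ and $K$, and they are bounded by $C\min(1+|w|,K)^\sigma$.

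We compare $(Y-X)/r$ with the planar process which solves
\[dw=-\gamma w_1e_1\,ds+dZ,\]
where $Z$ is a Cauchy process run with the clock $\ell/r$. Given $\xi\in\mathbb R^2$, let
\[\xi(s)=\big(e^{-\int_s^S\gamma}\xi_1,\xi_2\big),\qquad F=\exp\Big(i\xi(s)\cdot w-\frac1r\int_s^S|\xi(s')|\,d\ell(s')\Big).\]
The function $F$ solves the backward equation of the planar process. Cut it off at $|w|\simeq2k$ and apply Dynkin's formula to $Y$. By \eqref{drift}, \eqref{exit} and Lemma \ref{elliptic}(c), the two characteristic functions at time $S$ differ by $O(M/k)+o(1)$, for every $k$. Both families of laws are tight. Hence the two expectations of $\tilde f$ differ by $o(1)\cO$.

Write $Z$ as a Brownian motion subordinated to a $\frac12$-stable clock. The total increment $\mathsf S$ of the clock has scale comparable to $M^2$. Given the clock, $w(S)$ is gaussian with mean $Ew(0)$, where $E=\mathrm{diag}(e^{-\int_0^S\gamma},1)$. Its covariance is diagonal and lies between $\mathsf SE^2$ and $\mathsf SI$. Differentiating the gaussian density,
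\[\big|\partial_{w(0)}\E\tilde f(w(S))\big|\le C\cO\,\E\big[\mathsf S^{-1/2}(1+\mathsf S)^{\sigma/2}\big]\le CM^{\sigma-1}\cO.\]
Choose $M$, then $K$, then $\kappa$, and finally $\delta$. \qed

\subsection{Crossing a vertex}

Situation (II) requires a disc well separated from the origin. The next lemma produces one.

\begin{lemma}\label{cross}
Let $\beta>0$. There is $C_0\ge2$ with the following property. Let $N\ge2$ and $Q=(0,r,t)$, with $r$ small and $L(0,r,t)$ large in terms of $N$. Let $e$ be the direction of $\bar V(0,r,t)$. Then for some $S\le R(0,r)$ either $Q$ has a good successor centred at $0$ within time $S$, or
\[\osc(\xi e,C_0r,t-S)\ge\tfrac12\osc Q.\]
Here $0\le\xi\le Nr$, and $\xi=Nr$ unless $S=t$.
\end{lemma}

\textsc{Proof of Lemma \ref{cross}:} rescale and rotate so that $r=\lambda(0,r)=1$ and $\bar V(0,1,t)=ve_1$. Put
\[T(y)=\int_0^{y_1}(x^2+y_2^2)^\beta dx,\qquad S=\min\{t,T(Ne_1)/v\},\]
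and define $\xi$ by $T(\xi e_1)=vS$. On $D(0,10N)$ and for $s\le S$, Lemma \ref{velocity} bounds $e^{-h}(V-ve_1)$ in $L^4$ by $C_N$. As in \eqref{model}, we have $|e^{2h}-|y|^{2\beta}|\le C_NG_1(y_1)$ there, and $\epsilon$ can be taken as small as we like when $r$ is small.

For a starting point $y^0\in D(0,1)$ consider the Lipschitz function
\[\Phi(y,s)=\min\big\{1,\ (T(y)-T(y^0)-vs)^2+(y_2-y^0_2)^2\big\}.\]
It equals $1$ outside $D(0,10N)$, and $\Phi(y,S)<1$ forces $|y-\xi e_1|<C_0$. Furthermore
\[|(\partial_s+b\cdot\partial)\Phi|\le C_N\big(G_1b_1+(1+G_1)e^{-2h}|V-ve_1|\big).\]
Since $p_0>4$, the last summand is bounded in $L^p$ for some $p>2$, and so is $\Lambda\Phi$. The term $G_1b_1$ is handled by the corrector, as before. Thus the expectation of $\Phi$ at any stopping time not exceeding $S$ is at most $C_N(\epsilon+S^c)$, which is arbitrarily small. The same holds for a later start. Now apply Lemma \ref{tube} with $X\equiv0$ and $\mathcal C_s=D(0,10N)$. \qed

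\section{\textbf{Proof of Proposition \ref{control}}}

Lemma \ref{step} produces chains of states whose radii at least double each time. Compared with a good successor, the second alternative loses at most a fixed factor. The point is that there are few obstructed steps. If $X_1$ increases along a chain that starts at radius $r$, and covers an interval $I$, then \eqref{G} and the monotonicity of $G_r/r$ give
\begin{equation}\label{count}
\#\{\text{obstructed steps run to their end}\}\le C\epsilon\log(2+|I|/r).
\end{equation}
From here on constants may depend on $M$, $K$ and $\delta$, while $\epsilon$ is still at our disposal. The next two lemmas hold in both the rough and the fine case, with $\sigma$ given by Lemma \ref{step} and for any small $\iota>0$.

\begin{lemma}\label{interior}
There is $\epsilon>0$ with the following property. Let $\rho\le\epsilon$, $|\nu|(D(x,\rho))\le\epsilon$ and $N_0=1+L(x,\rho,t)$. Then for $r\le\rho$
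\[\osc(x,r,t)\le C(N_0\rho/r)^{5\iota}(N_0r/\rho)^\sigma\,\mathcal H,\]
where $\mathcal H$ is the supremum of $(R(x,\rho)/R(x,\rho'))^\sigma\osc(x,\rho',t')$ over $\rho\le\rho'\le1$ and $0\le t-t'\le R(x,\rho)$.
\end{lemma}

\textsc{Proof of Lemma \ref{interior}:} we may assume $r\le r_1:=c\rho N_0^{-1-4\iota}$, where the small constant $c$ is chosen last. We work in situation (I) with $U=D(x,\epsilon\rho)$ and group the steps in blocks.

Let a block start at $(x',r',t')$, with associated quantities $\lambda'$, $R'$ and $L'$. Put $N=\max(L',L_0)$ for a large constant $L_0$, and $r^*=N^{1+3\iota}r'$. Rotate so that $\bar V(x',r',t')=L'\lambda'e_1$. On discs of radius at least $r'$ inside $D(x',r^*)$, the value of $\lambda$ is within a factor $CN^{C\epsilon}$ of $\lambda'$. Pass from such a disc to $D(x',r^*)$ by Lemma \ref{velocity}, and change the time at scale $r^*$ by \eqref{V2}. For all these discs, and all times within $N^{1/2}R'$ of $t'$, we find
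\begin{equation}\label{straight}
|\bar V-L'\lambda'e_1|\le N^{3/4}\lambda'.
\end{equation}

The block consists of the steps taken until the radius exceeds $N^\iota r'$. While \eqref{straight} holds, they have total length at most $CN^{1+\iota+C\epsilon}r'$ and total duration at most $CN^{\iota+C\epsilon}R'$. For $L_0$ large they therefore stay in the range of \eqref{straight}, which gives the condition on $\bar V$ required in (I). If $L'<L_0$ and $\epsilon$ is small, no step is obstructed, by \eqref{G}. If $L'\ge L_0$, then $X_1$ increases, and \eqref{count} allows at most $C\epsilon\log N$ losses.

We continue until a block ends with radius above $r_1$, or time zero is reached. For states in $U$, at times within $R(x,\rho)$ of $t$, Lemma \ref{velocity} gives $N\le CN_0(\rho/r')^{C\epsilon}$. Summing geometric series, the radii $r^*$ add up to at most $C\sqrt c\,\rho$ and the durations to at most $C\sqrt c\,R(x,\rho)$. So for small $c$ all steps are admissible.

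Every block but the last multiplies the radius by at least $N^\iota$. Hence there are at most $C+C\epsilon\iota^{-1}\log(\rho/r)$ losses in all. Below the radius $\rho/2$, \eqref{growth} shows that $R$ grows with an exponent within $\epsilon$ of $1$. If $\epsilon$ is small and the last state $(x',r',t')$ has $r'\le\rho/2$, we conclude that
\[\osc(x,r,t)\le C(\rho/r)^\iota(r/r')^\sigma\osc(x',r',t').\]
If $r'>\rho/2$, the factor $(r/r')^\sigma$ is replaced by $(r/\rho)^\sigma(R(x,\rho)/R(x,r'))^\sigma$. This proves the lemma when $r'>r_1$. When $t'=0$ we use instead $\osc(x',r',0)\le CR(x',r')^\sigma$ and $\mathcal H\ge cR(x,\rho)^\sigma$. \qed

\begin{lemma}\label{vertex}
Let $\beta>0$. For every small $r$ and every $t$ there are $r'\in[r,1]$ and $t'\le t$ such that
\[1+L(0,r,t)\le C(r'/r)^{\beta+\eta},\qquad\osc(0,r,t)\le C(r/r')^{\sigma-\iota}\osc(0,r',t').\]
\end{lemma}

\textsc{Proof of Lemma \ref{vertex}:} we choose $\epsilon$ small, then $N\gg1/\epsilon$, then $L_*$ large and $r_0$ small. Write $\lambda(r)=\lambda(0,r)$, and rotate so that $\bar V(0,r,t)=ve_1$. Let $r_*$ be the largest number in $[r,r_0]$ with $L_*\lambda(r_*)\le v$, or $r_*=r$ if there is none. Since $v\le C$, in all cases $v\le C\lambda(r_*)$. So the first inequality holds for every $r'\ge\max(r,r_*/N^2)$, and we need only build a chain that reaches such a radius.

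A block starts from a state centred at $0$ with radius $r_1<r_*/N^2$, to which we apply Lemma \ref{cross}. If there is a good successor, the block ends. Otherwise we go on with steps in situation (II), with $U=D(0,4r_0)$, cut short when $X_1=r_*$. We stop when the radius exceeds $\epsilon X_1$, or $X_1=r_*$, or time zero is reached.

Let us check that the two lemmas apply. The radii $r_j$ along the whole chain grow geometrically, and $\lambda(X,r_j)\le C\lambda(r_*)(r_*/r_j)^\epsilon$. So the chain lasts at most $CR(0,r_*)$. Use \eqref{V3}, together with \eqref{V2} at the radius where $\lambda=v/\sqrt{L_*}$. Throughout the chain we obtain
\[|\bar V(0,\rho,\cdot)-ve_1|\le Cv/\sqrt{L_*}\qquad\text{for }r\le\rho\le4r_*.\]
This justifies the use of Lemma \ref{cross}, with $e$ very close to $e_1$. During a step of radius $r_j$ put $L=v/\lambda(X_1)\ge L_*$. Then
\[|\bar V(X,\ell)-\bar V(0,X_1)|\le CvL^{-1}(X_1/r_j)^{1/10},\]
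so it is enough to show that
\begin{equation}\label{ratio}
X_1/r_j\le CL^2.
\end{equation}
This is clear if $X_1\le4Nr_1$. Otherwise the block has crossed $[X_1/2,X_1]$. As long as the steps are admissible, a step of radius $r_i$ advances there by at most $CLr_i(X_1/r_i)^{1/10}$. Summing over $r_i\le r_j$ gives \eqref{ratio}. By continuity, $|\bar V-ve_1|\le\epsilon v/2$ and $|X_2|\le\epsilon X_1$ persist.

Suppose that the block stops because $r_j>\epsilon X_1$. We enlarge the disc to $D(0,r_2)$, where $r_2=\min(1,3r_j/\epsilon)\ge Nr_1$. Every disc that occurs has $\nu\ge-\epsilon$. By \eqref{growth} and \eqref{count}, over the block the oscillation has been multiplied by at least
\[c\epsilon\,(r_2/r_1)^{\sigma-C\epsilon}\ge(r_2/r_1)^{\sigma-\iota}.\]
We then start a new block if necessary.

If the block stops at $X_1=r_*$, we enlarge the disc to $D(0,3r_*)$. By \eqref{ratio} this costs a constant, and it happens only once. If it stops at time zero, we use $\osc(X,r_j,0)\le Cr_j^{a(1-\epsilon)}$. This gives $\osc(0,r,t)\le Cr^{\sigma-\iota}$, and we take $r'=1$. \qed

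\medskip

\emph{H\"older continuity.} We begin in the rough case. Suppose that $\beta\neq0$, that $r$ is small and that $L(0,r,t)\le L_1$. By Lemma \ref{velocity}, $\|u\|_{4,B(P,R')}\le C(L_1)$ for $R'\ge R=R(0,r)$ and for times within $R'$ of $t$. Apply Dynkin's formula and \eqref{nash} to a Lipschitz cut off. For $R'\ge CR$, a process started in $D(0,r)$ leaves $B(P,R')$ within time $s$ with probability at most $C(s/R')^{1/2}$.

We can thus repeat the rough case of Lemma \ref{step} with $X\equiv0$, $S=\min(t,MR)$ and $R_s=C_\kappa(R+s)$. For some $\alpha=\alpha(L_1)>0$ we obtain a state with
\begin{equation}\label{successor}
r'\ge2r,\qquad\osc(0,r',t')\ge(r'/r)^\alpha\osc(0,r,t).
\end{equation}
(If the second alternative occurs, then $S=t$ and we may take $r'=1$.) When $\beta<0$ this covers all states. When $\beta>0$ and $L(0,r,t)>L_1$ with $L_1$ large, the ratio $r'/r$ in Lemma \ref{vertex} is large, and \eqref{successor} holds again. Iterating, $\osc(0,r,t)\le Cr^\alpha$.

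For $x\neq0$ near the origin, Lemma \ref{interior} applies with $\rho=|x|/2$ and $N_0\le C/\rho$. Hence
\[\osc(x,r,t)\le C\min\{(|x|+r)^\alpha,\ r^{\sigma/2}|x|^{-2}\},\]
which is at most a positive power of $r$. If $\beta=0$, we apply Lemma \ref{interior} with a fixed $\rho$. Finitely many such neighbourhoods cover $\Sigma$, so $\theta$ is uniformly H\"older continuous. Below, $\alpha>0$ may decrease from line to line.

\emph{The improved exponent.} We are now in the fine case, with $\sigma=a$. Let $\beta\ne0$ and $\rho=|x|/2$. We claim that in Lemma \ref{interior}
\begin{equation}\label{balance}
N_0^a\,\mathcal H\le C\rho^\alpha.
\end{equation}
For $\beta<0$ this follows from H\"older continuity, as $N_0\le C$. For $\beta>0$, Lemma \ref{vertex} and H\"older continuity give
\[(1+L(0,r,t))^a\osc(0,r,t)\le C(r/r')^{a(1-\beta-\eta)-\iota}(r')^\alpha\le Cr^\alpha,\]
where we used once more that $\beta<1$. For $\rho'$ and $t'$ as in the definition of $\mathcal H$, Lemma \ref{velocity} gives
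\[N_0\le C(1+L(0,\rho',t'))\,\frac{R(x,\rho')}{R(x,\rho)}\,\frac\rho{\rho'}.\]
The last two inequalities imply \eqref{balance}.

Now use Lemma \ref{interior} with $\iota$ much smaller than $\alpha$ and $a-1/2$. Let $d_x$ be the distance from $x$ to the centres of the finitely many neighbourhoods. For some $a'>1/2$ and $0<\alpha<a'-1/2$ we obtain
\[\osc_{B(x,R)}\theta(t)\le C\Big(\frac R{R+d_x}\Big)^{a'}(R+d_x)^\alpha.\]
The $L^4$ norm of the right hand side is $O(R^{1/2+\alpha})$. Summing over the gaussian tails of the heat kernel, $\|\theta-H_{R^2}\theta\|_4\le CR^{1/2+\alpha}$. These bounds pass to the limit $n\to\infty$ (cf. Appendix \ref{s:appendix}), and $r_{\min}$ was arbitrary. \qed

\section{\textbf{Proof of Theorem \ref{blowup}}}\label{s:blowup}

We shall only use that
\[\nu(D(0,r))\ge1+|\log r|^{-1/2}\qquad\text{for small }r.\]
This holds if $\Theta(P)>4\pi$. It also holds with $\Theta(P)=4\pi$ and a suitable radial measure $\nu'$ without atoms. Write $\lambda=\lambda(0,r)$ and $q(r)=\lambda/r$. By \eqref{growth}, $q$ is increasing near $0$ and $q(r)\le C\exp(-|\log r|^{1/2})$. So every positive power of $q$ is summable over dyadic scales. We choose $r_n\to0$ so slowly that, on $[r_n,1]$, Section \ref{s:local} applies to $g_n$ and the functions $\lambda$ of $g_n$ and $g$ agree up to a factor $2$.

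\emph{Expansion of the velocity.} Put $\mathbf a=\bar V(0,r_n)$ and $\mathbf B=\partial_x\bar V(0,r_n)$. These are linear functionals of $\theta$. By \eqref{W1} and the mean value property, $\bar V(0,r)=W_r(0)+O(\lambda)$ and $\partial_x\bar V(0,r)=\partial W_r(0)+O(q)$. Sum \eqref{W2} over smaller scales for $m=0,1$ and over larger scales for $m=2$. This shows that $|\mathbf a|+|\mathbf B|\le C\|\theta\|_\infty$, and that
\begin{equation}\label{expand}
\begin{gathered}
|\bar V(0,r)-\mathbf a|\le C\lambda,\qquad|\partial_x\bar V(0,r)-\mathbf B|=o(1),\\
\sup_{|y|\le4r}|W_r(y)-\mathbf a-\mathbf By|=o(r)
\end{gathered}
\end{equation}
as $r\to0$, uniformly for $r\ge r_n$ and for bounded $\theta$.

Hence $(\mathbf a,\mathbf B)$ is small on bounded functions that are small in $L^2$. On each fixed bounded function it converges as $n\to\infty$, and the limit of $\mathbf B$ is symmetric and trace free. The curvature is small on annuli around $0$, so \eqref{W3} applies at $x=0$. With \eqref{expand}, it shows that $\mathbf a(t)$ and $\mathbf B(t)$ are equicontinuous along solutions with bounded data. Since $\|u\|_{2,D(0,r')}\le C(|\mathbf a|+r)/\lambda$ for $r'\ge r$, it also gives $|\partial_t\bar V(0,r)|\le C(|\mathbf a|+r)/R$. Put $S_r=R\sqrt q$. For small $r$ we deduce that
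\begin{equation}\label{small}
\mathbf a(t_*)=0\quad\Longrightarrow\quad|\mathbf a(t)|\le C\sqrt q\,r\ \text{ for }|t-t_*|\le2S_r.
\end{equation}

\emph{The datum.} Let $\Psi$ be a harmonic polynomial of degree at most two, cut off in an annulus. Then $\Delta\Psi\in L^3$, so $\Lambda\Psi$ is continuous. On such functions the limit of $(\mathbf a,\mathbf B)$ takes every possible value. By density and finite dimensionality it does so on Lipschitz functions too. Let $B_0=\mathrm{diag}(1,-1)$, and choose Lipschitz functions $\theta^0,\theta^1,\theta^2$ with limiting values $(0,B_0)$, $(e_1,0)$, $(e_2,0)$.

We take $r_+$ small, then $t_*$ small, and then $r_-$ small. Let $\theta^{\rm in}$ be Lipschitz, bounded by $1$, supported in $D(0,2r_+)$, and equal to $\pm1$ on $\{\pm y_1\ge r_-,\ |y|\le r_+\}$. For $\mathbf m$ in the closed unit disc consider
\[\theta_0=\theta^0+\mathbf m_1\theta^1+\mathbf m_2\theta^2+\theta^{\rm in}.\]
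By the preceding paragraph, for large $n$,
\[|\mathbf a(t)-\mathbf m|+|\mathbf B(t)-B_0|\le1/100\qquad\text{for }t\le t_*.\]
For fixed $n$ the map $\mathbf m\mapsto\mathbf m-\mathbf a(t_*)$ is continuous. By Brouwer's theorem it has a fixed point $\mathbf m_n$, for which $\mathbf a(t_*)=0$. We use this datum.

\emph{The backward process.} Run $Y_s$ from $t=t_*$, starting at a point $y$ with $r_n\le y_1\le r_-$ and $|y_2|\le y_1/2$. We follow it in stages $r=y_1,2y_1,4y_1,\dots$, as long as $r\le r_+$. Stage $r$ begins in
\[A_r=\{r\le y_1\le2r,\ |y_2|\le r/2\}.\]
It lasts a time $\tau$, which ends when the process leaves
\[\mathcal C_r=\{r/2<y_1<3r,\ |y_2|<r\},\]
or a time $S_r$ has elapsed, or $s=t_*$. The stage \emph{fails} if $\tau=S_r$ or if the process exits outside $A_{2r}$. During it $s\le2S_r$. By \eqref{expand} and \eqref{small}, we then have $|W_r(y)-(y_1,-y_2)|\le r/10$ on $\mathcal C_r$.

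Let $\zeta$ be a smooth function at scale $r$ which varies only where $|y|\simeq r$. By \eqref{W1} and (iii), $e^{-2h}|V-W_r||\partial\zeta|+|\Lambda\zeta|$ has $L^p$ norm $O(R^{2/p-1})$ for some $p>2$. By \eqref{nash}, the expected change of $\zeta$ during the stage is
\[\E\int_0^\tau e^{-2h}W_r\cdot\partial\zeta+O(q^c).\]

First take $\zeta=1-\zeta_1(y_1)\zeta_2(y_2)$, where the $\zeta_i$ are unimodal bumps. We require $\zeta_1=1$ on $[r,3r]$ with support $[r/2,4r]$, and $\zeta_2=1$ on $[-r/2,r/2]$ with support $[-r,r]$. Then $\zeta=0$ on $A_r$ and $W_r\cdot\partial\zeta\le0$ on $\mathcal C_r$. So an exit outside $A_{2r}$ has probability $O(q^c)$.

Next take $\zeta=y_1/r$ on $\mathcal C_r$. This gives $\E\int_0^\tau e^{-2h}\le C$. By \eqref{nash} with $p=4$, we also have $\E\int_0^\tau e^{2h}\le C\lambda^2(RS_r)^{1/2}$. The Cauchy--Schwarz inequality yields $\E\tau\le Cq^{1/8}S_r$, so $\tau=S_r$ has probability $O(q^{1/8})$.

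Summing over the stages, the probability of a failure is small with $r_+$. The probability of leaving $D(0,r_+)$ before time $t_*$ is at most $C(r_+)t_*^c$, by \eqref{nash}, because $u$ is bounded in some $L^p$ with $p>2$. If $r_-$ is so small that $2S_{2r_-}<t_*$, then with probability close to one $Y_{t_*}$ lies in $\{y_1\ge r_-,\ |y|\le r_+\}$.

Let $c_n$ be the value of $\theta_0-\theta^{\rm in}$ at $P$. We conclude that
\[\theta(y,t_*)=\E\,\theta(Y_{t_*},0)\ge c_n+\tfrac12.\]
In the same way $\theta(-y,t_*)\le c_n-\frac12$. Pass to a subsequence along which $\mathbf m_n$ converges. The limit is a weak solution with Lipschitz datum. At time $t_*$ it satisfies these two inequalities almost everywhere in two opposite sectors at $P$. \qed

\section{\textbf{Appendix}}\label{s:appendix}

We supply the passage to the limit and deduce Theorem \ref{global} from Proposition \ref{control}.

\subsection{Existence}

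By Jensen's inequality, the area densities of $g_n$ with respect to $g_0$ are bounded in some $L^p$ with $p>1$. They therefore converge in $L^p$ for a slightly smaller $p>1$. So the $L^2$ scalar products converge in norm, as compact forms on $H^1(\Sigma,g_0)$, while the Dirichlet integral is fixed. Hence the eigenvalues converge, and along a subsequence orthonormal eigenbases converge in $H^1$. The linear estimates of Lemma \ref{elliptic}(b) pass to the limit. In particular $\|H_\tau f\|_{C^{\alpha_0}}\le C\tau^{-(1+\alpha_0)/2}\|f\|_2$ for $\tau\le1$. When $p_0>4$ this shows that $H^s$, $s>3/2$, is contained in some $C^a$ with $a>1/2$.

Each Fourier coefficient of the approximate solutions is Lipschitz in time, uniformly in $n$. Along a subsequence the solutions therefore converge weakly at every time. By the energy identity, the sequences of coefficients converge in $L^2_{\rm loc}(\ell^2)$. So the stream functions converge in $L^2_{\rm loc}(H^1)$. We can then pass to the limit in the nonlinear term $\int\theta\,d\psi\wedge d\phi$, first for eigenfunctions $\phi$ and then for all $\phi\in H^1$. The energy inequality follows from Fatou's lemma.

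\subsection{Uniqueness and stability}

Let $\|f\|_B=\|f\|_4+\sup_{R\le1}R^{-1/2-\alpha}\|f-H_{R^2}f\|_4$, with $\alpha<1/2$. By Lemma \ref{elliptic}(b) and a dyadic sum, $\|\nabla H_{R^2}f\|_4\le CR^{\alpha-1/2}\|f\|_B$. Put
\[\mathcal T(\phi,f,w)=-\int f\,\nabla^\perp\phi\cdot\nabla w.\]
Decompose $w=\sum w_j$ spectrally, with $1+\Lambda\simeq2^j$ on $w_j$. Split $f=(f-H_{4^{-j}}f)+H_{4^{-j}}f$ and integrate by parts in the second piece. This gives
\[|\mathcal T(\phi,f,w_j)|\le C2^{j(1/2-\alpha)}\|\nabla\phi\|_4\|f\|_B\|w_j\|_2.\]
Since $p_0>4$ and $H^{1/2}\subset L^4$, the form $\mathcal T$ extends with the bound
\begin{equation}\label{trilinear}
|\mathcal T(\phi,f,w)|\le C\|\Lambda\phi\|_{H^{1/2}}\|f\|_B\|w\|_{H^{(1-\alpha)/2}}.
\end{equation}

Let $\theta$ be the solution of Proposition \ref{control}. After decreasing $\alpha$, we have $H_\tau\theta\to\theta$ in $B$. In particular $\mathcal T(\phi,\theta,\theta)=0$ for almost every time. Let $\tilde\theta$ be any weak solution, and let $\psi,\tilde\psi$ be the two stream functions. Then
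\[\frac d{dt}\langle H_\tau\theta,\tilde\theta\rangle=\mathcal T(\tilde\psi,H_\tau\theta,\tilde\theta)-\mathcal T(\psi,\theta,H_\tau\tilde\theta)-2\langle\Lambda^{1/2}H_\tau\theta,\Lambda^{1/2}\tilde\theta\rangle.\]
Integrate in time, let $\tau\to0$ using \eqref{trilinear}, and combine with the two energy inequalities. For $w=\tilde\theta-\theta$ we find
\[\|w(t)\|_2^2+2\int_0^t\|\Lambda^{1/2}w\|_2^2\le\|w(0)\|_2^2-2\int_0^t\mathcal T(\Lambda^{-1}w,\theta,w).\]
By \eqref{trilinear} and interpolation, $|\mathcal T(\Lambda^{-1}w,\theta,w)|\le\|\Lambda^{1/2}w\|_2^2+C\|w\|_2^2$. Gronwall's lemma gives the stability estimate, and with it uniqueness.

\subsection{Smooth metrics}

If $g$ is smooth we may take $g_n=g$. The H\"older bound then holds at all scales, uniformly in $n$. In the $H^m$ energy estimate, $m\ge2$, the leading nonlinear terms are
\[\int|D^ju||D^{m+1-j}\theta||D^m\theta|,\qquad1\le j\le m.\]
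Place a derivative of order $i$ in $L^{(2m+1)/i}$, and interpolate between $C^\alpha$ and $H^{m+1/2-\delta}$ for a small $\delta>0$. Each term is at most $C\|\theta\|_{C^\alpha}\|\theta\|^2_{H^{m+1/2-\delta}}$, which the dissipation absorbs up to a constant. Hence
\[\frac d{dt}\|\theta\|_{H^m}^2+c\|\theta\|_{H^m}^{2+1/m}\le C.\]
This bounds every Sobolev norm for $t>0$, and the equation then gives smoothness in time. The proof of Theorem \ref{global} is complete.

\end{document}
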